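# Canonical statistics of random pure states without weak coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

*The Random Pure State Ensemble (RPSE) draws the wavefunction of an isolated system uniformly from the states below an energy cut-off. Its thermodynamics was originally derived by neglecting the interactions between the parts of the system. Here they are retained, for all translation-invariant lattice Hamiltonians of finite range. Unless the dynamics is periodic in time, the number of states is shown to grow exponentially on energy scales of order one, and every finite probe, however strongly coupled, is in thermal equilibrium with the lattice. This requires no hypothesis on correlations and holds also at phase transitions. When the canonical state has a finite correlation length, we determine its trace distance from the RPSE, or from a microcanonical shell, on a cube containing a fraction θ of the sites. The distance equals an explicit function of θ up to an error o(√θ), uniformly from one site to the whole lattice, and this error cannot be improved in general. For periodic dynamics, or for a band-limited energy window, the distance is O(θ). A typical wavefunction follows the same limiting law for θ < 1/2 and is at maximal distance for θ > 1/2.*

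## I. Introduction

The usual route from an isolated system to the canonical distribution passes through one property of the environment: its number of states should be multiplied by $e^{\beta y}$ when its energy increases by a microscopic amount $y$. The thermodynamic limit does not supply this property, since for $n$ components it fixes the logarithm of the number of states only up to $o(n)$. The property is therefore commonly assumed, or justified for independent constituents [1,2].

Fresch and Moro [3] based statistical thermodynamics on the Random Pure State Ensemble (RPSE), the uniform distribution of wavefunctions below an energy cut-off. They showed that energy, entropy and time-averaged reduced density matrices are typical, in line with Refs. [1,4], and they recovered the equation of state and the canonical distribution. For these last two steps the interactions between components are discarded. Such interactions are small compared with the total energy, but not compared with the temperature, which is the scale on which the canonical weights are decided.

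Later work has compared the two standard ensembles with the interactions included. Müller et al. [5] proved local equivalence for translation-invariant systems with a unique phase. Assuming a finite correlation length, Brandão and Cramer [6] reached subsystems of $O(n^{1/(d+1)})$ sites in $d$ dimensions; see also Refs. [7,8]. The strongest bound known to us under this assumption is that of Kuwahara and Saito [9]. For a cube containing a fraction $\theta$ of the sites and a suitably placed shell of fixed width, it gives a trace distance at most of order

$$\max\left\{\sqrt{\theta\ln n},\ (\ln n)^{(d+1)/2}/\sqrt n\right\}. \tag{1}$$

The quantum Berry–Esseen theorem of Cramer et al. [10] resolves energy windows of width $(\ln n)^{2d}$, still above the thermal scale. Sharper results exist in classical probability. Diaconis and Freedman [11] found the exact asymptotic distance for independent variables, and local limit theorems and conditioning on the energy have been studied for independent variables [12] and for Gibbs fields [13].

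The aim of this paper is to reach the thermal scale for interacting, noncommuting Hamiltonians. We first prove the exponential law for the number of states, and the thermal equilibrium of an arbitrary probe, without assuming a unique phase or any decay of correlations. Then, for a finite correlation length, we replace the bound (1) by an asymptotic equality with an optimal error term. Its leading term is the function found by Diaconis and Freedman.

Section II introduces the ensemble and the standard results we use. Section III treats arbitrary energies. Sections IV and V deal with large subsystems, first on average and then for individual wavefunctions. The asymptotic estimates are derived in the Appendices.

## II. Random Pure State Ensemble (RPSE) of a lattice system

Consider the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $n=L^d$ sites of dimension $q$, and the Hamiltonian $H=\sum_x h_x$, where the $h_x$ are the translates of a fixed Hermitian operator of finite range. We write $\alpha_t(X)=e^{itH}Xe^{-itH}$ and use the same symbol for the dynamics of the infinite lattice, assumed nontrivial. We set $\hbar=k_B=1$. Limits refer to any sequence $L\to\infty$, and $C,c$ are positive constants independent of $L$ and of the subsystem.

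Let $\Pi_E$ project onto the energies not exceeding $E$. The RPSE is the uniform distribution of unit vectors $\psi$ in its range. The dimension of this space and the average density matrix are

$$N(E)=\mathrm{Tr}\,\Pi_E,\qquad \tau_E=\Pi_E/N(E). \tag{2}$$

To *filter* $X$ means to replace it by $\int\chi(t)\alpha_t(X)\,dt$, where $\tilde\chi(\nu)=\int\chi(t)e^{i\nu t}dt$ is smooth with compact support. The filtered operator changes the energy only by amounts in that support. We use four standard results.

(a) *Locality* [14]. If $X$ is supported in $S$, then $\alpha_t(X)$ differs by at most $C|S|\,\|X\|e^{C|t|-r}$ from the evolution generated by the terms within distance $r$ of $S$. Thus filtered local operators can be approximated by local ones, uniformly in $L$.

(b) *Entropy* [15]. The limit $s(u)=\lim n^{-1}\ln N(nu)$ exists and is concave, and $\lim n^{-1}\ln\mathrm{Tr}\,e^{-\beta H}=\sup_u[s(u)-\beta u]$. Throughout, $E/n\to u$, with $u$ strictly between the ground-state and infinite-temperature energy densities. Then $s(u)>0$, and $s$ has a supporting line at $u$ with a slope $\beta>0$.

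(c) *Equilibrium* [16]. Thermal states of the infinite system are defined by the Kubo–Martin–Schwinger (KMS) condition at $\beta$. They are stationary and faithful. They include the limits of canonical states, and every translation-invariant state with entropy density at least $s(u)$ and energy density at most $u$. A stationary state $\omega$ is KMS if and only if [16,17]

$$\omega(Y^\dagger Y)\le e^{\beta y}\,\omega(YY^\dagger) \tag{3}$$

for every real $y$ and every filtered local $Y$ that raises the energy by at most $y$.

(d) *Bohr frequencies* (the Arveson spectrum [16]). These are the numbers $\nu$ such that each neighbourhood of $\nu$ contains all the energy changes of some nonzero filtered local operator of the infinite lattice. They form a symmetric set, and $\alpha_t$ is the identity exactly when $e^{i\nu t}=1$ for all of them.

There are therefore two cases. In the *aperiodic* case the Bohr frequencies generate a dense subgroup of $\mathbb R$, and we put $t_0=\infty$. In the *periodic* case they generate $b\mathbb Z$, and the least period is $t_0=2\pi/b$.

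In the periodic case, (a) shows that $e^{it_0H}$ commutes with each single-site unitary up to $Ce^{-L/3}$. Averaging over these unitaries, site by site, shows that $e^{it_0H}$ is within $Cne^{-L/3}$ of a scalar. The spectrum thus consists of exponentially narrow clusters on a progression of spacing $b$, and we always place $E$ midway between two of them. The Ising model in zero field is periodic. The Heisenberg model is aperiodic, since its one-magnon energies fill an interval.

Typicality is expressed by the following variant of the estimate of Ref. [4]. Let $\mu$ be the reduced density matrix of $\psi$ on a subsystem $A$, $\bar\mu$ its time average, and $\tau_A$ their common RPSE average. Let $P$ be a projector of rank $D$ on $A$, let $\delta=\tau_A(1-P)$, and let $m_*$ be the largest multiplicity of an energy level. Then

$$\mathbb E\|\mu-\tau_A\|_1\le \frac{D}{\sqrt N}+4\sqrt\delta,\qquad \mathbb E\|\bar\mu-\tau_A\|_1\le\sqrt{\frac{Dm_*}{N}}+4\sqrt\delta. \tag{4}$$

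Indeed, the variance of $\langle\psi|X|\psi\rangle$ is at most $\|\Pi_EX\Pi_E\|_2^2/N^2$. Summing over the matrix units of the range of $P$ gives $\mathbb E\|P(\mu-\tau_A)P\|_2^2\le D/N$. For $\bar\mu$ only pairs of eigenvectors of equal energy contribute, each by at most $1/N^2$, which gives $m_*/N$. Passing to the trace norm costs a factor $\sqrt D$. Finally, any state $\omega$ satisfies $\|\omega-P\omega P\|_1\le2\sqrt{\omega(1-P)}$.

## III. Thermodynamical behaviour at arbitrary energy

In this section a finite-dimensional probe may be attached at the origin. The Hamiltonian becomes $H+V$, where $V$ is any fixed Hermitian operator on the probe and finitely many sites. The quantities in eq. (2) now refer to $H+V$, which leaves $s(u)$ unchanged.

For every lattice Hamiltonian with aperiodic dynamics we prove the following.

i) For all real $y$ and all local $X$,

$$\frac{N(E+y)}{N(E)}\to e^{\beta y},\qquad \tau_{E+y}(X)-\tau_E(X)\to0. \tag{5}$$

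ii) The internal energy is $U=\tau_E(H+V)=E-1/\beta+o(1)$.

iii) Every limit point of $\tau_E$ is a KMS state at $\beta$ of the coupled system. If $V$ acts on the probe alone, the state of the probe tends to $e^{-\beta V}/\mathrm{Tr}\,e^{-\beta V}$.

By eq. (4) with $P=1$, statement iii) also describes typical wavefunctions. Statements ii) and iii) extend eqs. (102) and (110) of Ref. [3] to interacting systems.

The idea is to compare $N(E)$ with $N(E+\nu)$ through local operators that raise the energy by about $\nu$. Their strength may differ between coexisting phases, so it must first be normalized.

Fix a Bohr frequency $\nu$ of the lattice and $\eta>0$. Choose a nonzero filtered local operator $Y$ with energy changes in $(\nu-\eta,\nu+\eta)$. The translation-invariant KMS states form a compact convex set, so by (c) all of them satisfy

$$\omega(Y^\dagger Y)\ge c,\qquad \omega(YY^\dagger)\le e^{-\beta(\nu-\eta)}\omega(Y^\dagger Y). \tag{6}$$

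Given $\varepsilon>0$, take a real polynomial $p$, of degree $k\ge1$, with $|a\,p(a)^2-1|\le\varepsilon$ on $[c,\|Y\|^2]$.

On the torus, define $Y_x$ by translating the underlying local operator to $x$ and filtering it with the dynamics of $H+V$. Put

$$M_1=\frac1n\sum_xY_x^\dagger Y_x,\qquad M_2=\frac1n\sum_xY_xY_x^\dagger .$$

Let $M_3$ be $M_1$ filtered with a real $\chi$ such that $\tilde\chi(0)=1$ and $\tilde\chi$ is supported in $(-\eta/k,\eta/k)$. Let $\mathcal K\subset\mathbb R^3$ be the compact convex set of values that the three corresponding densities take in translation-invariant KMS states. Stationarity gives $a_3=a_1$ on $\mathcal K$.

By (a), the commutators of the $M_j$ with each other, with the $Y_x$ and with local operators tend to zero in norm. Along a subsequence, their joint moments in $\tau_E$ therefore converge to those of a compactly supported probability measure $\pi$. We claim that $\pi$ is carried by $\mathcal K$.

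To see this, let $Q$ be a real symmetrized polynomial in the $M_j$ with $\int Q^2d\pi>0$. The state $Q\tau_EQ/\tau_E(Q^2)$ has norm at most $C/N(E)$, hence entropy at least $\ln N(E)-C$. Its energy is at most $E+C$, because $Q$ changes the energy by a bounded amount. Trace out the probe and average over translations. By concavity and subadditivity of the entropy, every limit point has entropy density at least $s(u)$ and energy density at most $u$, so it is KMS. The barycentre of the normalized measure $Q^2\pi$ thus lies in $\mathcal K$. Letting $Q$ approximate a narrow bump around any point of the support of $\pi$ proves the claim. The same holds for every cut-off $E'$ with $E'/n\to u$.

Now put $G=p(M_3)$, $Z_x=Y_xG$ and $E'=E+\nu+2\eta$. Since $G$ changes the energy by less than $\eta$, the operator $Z_x$ maps the range of $\Pi_E$ into that of $\Pi_{E'}$. Hence

$$Z_x\Pi_EZ_x^\dagger\le\Pi_{E'}Z_xZ_x^\dagger\Pi_{E'}. \tag{7}$$

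Take the trace against a local $X$ with $0\le X\le1$, and average over $x$. Since $X$ almost commutes with $Y_x$ for distant $x$,

$$\mathrm{Tr}(\Pi_EX\,GM_1G)\le\mathrm{Tr}(\Pi_{E'}X\Pi_{E'}\,GM_2G)+o\big(N(E)+N(E')\big).$$

The claim and eq. (6) give $\limsup\tau_E\big((GM_1G-1)^2\big)\le\varepsilon^2$. They also show that the positive part of $GM_2G-(1+\varepsilon)e^{-\beta(\nu-\eta)}$ has vanishing expectation in $\tau_{E'}$ in the limit. As $\varepsilon$ is arbitrary,

$$\mathrm{Tr}(\Pi_EX)\le e^{-\beta(\nu-\eta)}\,\mathrm{Tr}(\Pi_{E'}X)+o\big(N(E)+N(E')\big). \tag{8}$$

Take $X=1$, iterate eq. (8), and let $\eta\to0$. For every finite sum $y'<y$ of Bohr frequencies we obtain $\liminf N(E+y)/N(E)\ge e^{\beta y'}$. Such sums are dense, so the lower limit is at least $e^{\beta y}$. Exchanging $E$ and $E+y$ gives the first part of eq. (5). All errors in eq. (8) are then $o(N(E))$, and the same iteration with general $X$ gives the second part.

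For ii), write $E-U=\int_0^\infty N(E-y)/N(E)\,dy$. Because eq. (5) holds for every sequence of cut-offs, $N(E'-1)\le e^{-\beta/2}N(E')$ for all large $n$ and all $E'/n$ in some neighbourhood of $u$. The remaining part of the integral has length $O(n)$ and an exponentially small integrand. Dominated convergence gives $1/\beta$.

For iii), let $Y$ be a filtered local operator of the coupled system that raises the energy by at most $y$. Then $\mathrm{Tr}(\Pi_EY^\dagger Y)\le\mathrm{Tr}(\Pi_{E+y}YY^\dagger)$, and eq. (5) turns this into eq. (3). Limit points are stationary by (a), so they are KMS. For an uncoupled probe, the weight of a level $\epsilon_m$ is proportional to the number of lattice states below $E-\epsilon_m$, and eq. (5) applies directly.

Aperiodicity is necessary. In the periodic case without a probe, the same argument with $\eta<b/4$ proves eq. (5) for $y\in b\mathbb Z$. However, an uncoupled probe with levels $0$ and $b/4$ has equal populations for every $\beta$.

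## IV. Canonical statistics of large subsystems

We now remove the probe and treat periodic and aperiodic dynamics together. Let $\rho=e^{-\beta H}/Z$, and write

$$\langle X\rangle=\mathrm{Tr}\,\rho X,\qquad \|X\|_\rho=\langle X^\dagger X\rangle^{1/2},\qquad \hat H=H-\langle H\rangle,\qquad\sigma^2=\langle\hat H^2\rangle .$$

We assume $E=\langle H\rangle+O(1)$ and a finite correlation length. This means that, for fixed $z$ and $\xi$,

$$|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le C(|Q||S|)^z e^{-\mathrm{dist}(Q,S)/\xi}\,\|X\|\|Y\| \tag{9}$$

whenever $X$ is supported in a cube $Q$ and $Y$ in a set $S$. Eq. (9) holds, for instance, for nearest-neighbour interactions at high temperature in any dimension [18]. It holds for qubit rings at every temperature, by the clustering theorem of Ref. [19] applied to the ring folded about the centre of $Q$.

To include microcanonical shells, let $\tau$ be the normalized projector onto the energies in $(E-\Delta,E]$, and $N$ its rank. The RPSE is the case $\Delta=\infty$. The width may depend on $L$ but must stay bounded away from zero. In the periodic case it is a multiple of $b$ or infinite. With $g(y)=e^{\beta y}\mathbf 1_{(-\Delta,0]}(y)$,

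$$\tau=\frac{\rho\,g(H-E)}{\langle g(H-E)\rangle},\qquad N=Ze^{\beta E}\langle g(H-E)\rangle. \tag{10}$$

Put $I=(1-e^{-\beta\Delta})/\beta$ in the aperiodic case and $I=b(1-e^{-\beta\Delta})/[2\sinh(\beta b/2)]$ in the periodic case. Let $\gamma_a$ be the centred Gaussian density of variance $a$, and define

$$\Phi(\theta)=\int|\gamma_{1-\theta}(y)-\gamma_1(y)|\,dy,\qquad\Phi(1)=2. \tag{11}$$

For small $\theta$, $\Phi(\theta)\sim\sqrt{2/(\pi e)}\,\theta$. Call a Schwartz function $f$ *admissible* if $\hat f(t)=\int f(y)e^{-ity}dy$ is supported in $[-T,T]$ for a fixed $T<t_0$. It may depend on $L$ if its Schwartz seminorms stay bounded.

The results are the following, where $A$ is a cube and $\theta=|A|/n$.

i) One has $cn\le\sigma^2\le Cn$, and

$$N=\frac{I\,Ze^{\beta E}}{\sqrt{2\pi}\,\sigma}\,(1+o(1)). \tag{12}$$

ii) Uniformly over all cubes,

$$\sup_A\frac{\big|\,\|\tau_A-\rho_A\|_1-\Phi(\theta)\big|}{\sqrt\theta}\to0. \tag{13}$$

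In particular, the two ensembles become indistinguishable on $A$ if and only if $|A|=o(n)$.

iii) In the periodic case,

$$\|\tau_A-\rho_A\|_1\le C|A|/n. \tag{14}$$

In both cases this bound holds if $g$ is replaced by a fixed nonzero admissible window $f\ge0$.

iv) No general rate can be added to eq. (13). For every sequence $\epsilon_n\to0$ there are a Hamiltonian and RPSE cut-offs satisfying our hypotheses such that, for a single site, $\|\tau_A-\rho_A\|_1>\epsilon_n/\sqrt n$ infinitely often.

Statement iv) is proved in Appendix C. The others rest on three estimates for

$$F_X(t)=\langle e^{it\hat H}X\rangle,\qquad\varphi(t)=F_1(t),\qquad |t|\le T<t_0,$$

derived in Appendices A and B. Constants may depend on $T$, and $O(n^{-\infty})$ denotes a quantity smaller than every power of $n$.

First, if the support of $X$ misses a cube of side $cL$, then

$$|F_X(t)|\le C(1+nt^2)^{-3}\|X\|_\rho+O(n^{-\infty})\|X\|. \tag{15}$$

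The bounds on $\sigma^2$ are obtained along with this estimate.

Second, if $X$ is supported in a cube $A$ of side at most $L/4$, with $\langle X\rangle=0$ and $\|X\|\le1$, then $|\langle X\hat H\rangle|\le C|A|$ and

$$F_X(t)=it\langle X\hat H\rangle\varphi(t)+O\!\left(\frac{|A|\,t^2}{(1+nt^2)^2}\right)+O(n^{-\infty}). \tag{16}$$

Third, $\varphi(v/\sigma)\to e^{-v^2/2}$. Moreover, suppose $\theta\to\theta_*\in(0,1)$, and let $\zeta$ be the sum of the centred terms of $H$ supported in $A$, divided by $\sigma$. Then the distribution of $\zeta$ tends to $\gamma_{\theta_*}$, and for each $v$

$$F_X(v/\sigma)=\langle Xe^{iv\zeta}\rangle\,e^{-(1-\theta_*)v^2/2}+o(1), \tag{17}$$

uniformly over $X$ supported in $A$ with $\|X\|\le1$.

We begin with an admissible $f$, for which

$$\langle f(H-E)X\rangle=\frac1{2\pi}\int\hat f(t)\,e^{-it(E-\langle H\rangle)}F_X(t)\,dt. \tag{18}$$

Substitute $t=v/\sigma$. Eq. (15) permits dominated convergence, so

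$$\sqrt{2\pi}\,\sigma\langle f(H-E)\rangle=\hat f(0)+o(1),\qquad \sqrt{2\pi}\,\sigma\langle f(H-E)X\rangle=\hat f(0)\langle Xw(\zeta)\rangle+o(1). \tag{19}$$

The second relation holds in the setting of eq. (17), with $w=\sqrt{2\pi}\,\gamma_{1-\theta_*}$.

Inserting eq. (16) into eq. (18) gives instead

$$\sigma\langle f(H-E)X\rangle=\langle X\hat H\rangle J+O(\theta),$$

with $J$ independent of $X$. To evaluate $J$, choose $X=h_0-\langle h_0\rangle$. By translation invariance, $\langle X\hat H\rangle=\sigma^2/n\ge c$. The left side equals $\sigma\langle f(H-E)\hat H\rangle/n$, which is $O(1/n)$ because $yf(y)$ is admissible. Hence $J=O(1/n)$, and for every $X$ allowed in eq. (16),

$$\sigma|\langle f(H-E)X\rangle|\le C\theta. \tag{20}$$

This proves iii) for admissible windows, since eq. (14) is trivial for cubes of side above $L/4$.

Next we pass to the sharp cut-off. In the periodic case let $\kappa(y)=\kappa_0(y)\sin(\pi y/b)/(\pi y/b)$, where $\kappa_0$ is a Schwartz function with $\kappa_0(0)=1$ and Fourier support in $[-t_0/4,t_0/4]$. With $y_j=(j+\frac12)b$, the function $f(y)=\sum_jg(y_j)\kappa(y-y_j)$ is admissible, has $\hat f(0)=I$, and agrees with $g$ at every $y_j$. It therefore differs from $g$ by $O(n^{-\infty})$ on the spectrum of $H-E$. Eqs. (19) and (20) thus hold for $g$, which completes iii).

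In the aperiodic case we use band-limited majorants, as in the classical local limit theorem [12]. For every $\varepsilon>0$ there are admissible $f$ and $k$ with

$$|g-f|\le k,\qquad\hat f(0)=I,\qquad\hat k(0)\le\varepsilon .$$

To construct them, take an admissible probability density $\kappa$ with $\kappa(0)>0$. Put $\kappa_\lambda(y)=\lambda\kappa(\lambda y)$ and $f=g*\kappa_\lambda$. Let $r_\lambda(y)$ be the supremum of $|g-f|$ within distance $1/\lambda$ of $y$. Since $g$ has total variation at most 2, $\int r_\lambda\le C/\lambda$. Then $k=(r_\lambda*\kappa_\lambda)/\int_{-1}^1\kappa$ has the required properties for large $\lambda$.

For Hermitian $X$, the Cauchy–Schwarz inequality in the energy basis gives

$$|\langle(g-f)(H-E)X\rangle|^2\le\langle k(H-E)\rangle\,\langle k(H-E)X^2\rangle. \tag{21}$$

For $X$ of bounded norm whose support misses a cube of side $cL$, we also have

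$$\sigma|\langle k(H-E)X\rangle|\le(C\varepsilon+o(1))\|X\|_\rho+O(n^{-\infty}), \tag{22}$$

with $C$ independent of $\varepsilon$. This follows from eq. (18) by using $|\hat k|\le\varepsilon$ and eq. (15) with $T=1$ on $|t|\le1$; the remaining times contribute $o(1)\|X\|_\rho$. Eq. (21), and eq. (22) with $X=1$, show that eq. (19) holds for $g$, with $I$ in place of $\hat f(0)$. This proves eq. (12).

It suffices to prove eq. (13) along sequences with $\theta\to\theta_*$.

Suppose first that $\theta_*=0$. The periodic case is covered by eq. (14). In the aperiodic case let $X$ be Hermitian, centred and supported in $A$, with $\|X\|\le1$. Let $\bar X$ be the average of its translates over a cube of side $\lfloor L/2\rfloor$. Replacing $X$ by $\bar X$ leaves the left side of eq. (21) unchanged, and eq. (A1) gives $\|\bar X^2\|_\rho\le C\theta$. Eqs. (20)–(22) then yield

$$\|\tau_A-\rho_A\|_1\le C_\varepsilon\theta+(C\varepsilon+o(1))\sqrt\theta .$$

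As $\varepsilon$ is arbitrary, the distance is $o(\sqrt\theta)$, and so is $\Phi(\theta)$.

Suppose next that $0<\theta_*<1$. Eq. (19) says that $\|\tau_A-w(\zeta)\rho_A\|_1\to0$. Since $\rho$ commutes with $H$, eq. (17) and its complex conjugate imply $\|[\rho_A,e^{iv\zeta}]\|_1\to0$ for each $v$. By Fourier integration and uniform approximation, the same holds for $w_\pm(\zeta)$, where $w_\pm$ are the square roots of the positive and negative parts of $w-1$. Thus, up to $o(1)$ in trace norm,

$$\tau_A-\rho_A=w_+(\zeta)\rho_Aw_+(\zeta)-w_-(\zeta)\rho_Aw_-(\zeta).$$

The two terms have orthogonal supports. The norm of their difference is therefore

$$\langle|w(\zeta)-1|\rangle\to\int|w-1|\,\gamma_{\theta_*}=\int|\gamma_{\theta_*(1-\theta_*)}-\gamma_{\theta_*}|=\Phi(\theta_*).$$

Finally, the case $\theta_*=1$ follows because the distance increases with $A$ and cannot exceed 2.

## V. Typicality of large subsystems

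Let $\theta\to\theta_*$, under the hypotheses of Section IV. For a wavefunction drawn from the RPSE we show that, in probability,

$$\|\mu-\rho_A\|_1\to\begin{cases}\Phi(\theta_*),&\theta_*<1/2,\\ 2,&\theta_*>1/2.\end{cases} \tag{23}$$

If $m_*=e^{o(n)}$, in particular for the nondegenerate spectra considered in Ref. [3], time averaging removes the jump:

$$\|\bar\mu-\rho_A\|_1\to\Phi(\theta_*)\qquad\text{for all }\theta_*<1. \tag{24}$$

A threshold at one half is familiar for unconstrained random states, and related behaviour has been argued for chaotic eigenstates [20].

We need typical projectors. By eq. (12), the von Neumann entropy satisfies $S(\rho)/n\to s=s(u)$. Tile the torus with cubes of fixed side $m$, leaving $o(n)$ single sites. The product of the marginals of $\rho$ on the tiles has energy within $Cn/m+o(n)$ of $\langle H\rangle$. Since $\rho$ minimizes the free energy, the argument of Ref. [21] gives $S(\rho_m)\le m^d(s+C/m+o(1))$ for the marginal $\rho_m$ on one tile.

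Let $R$ be either $A$ or its complement $B$. Let $K$ be the sum of $-\ln[(\rho_m+q^{-m^d})/2]$ over the tiles inside $R$. Each term is bounded and has mean at most $S(\rho_m)+\ln2$. By eq. (9) the variance of $K$ is $O(n)$, and $\mathrm{Tr}_R\,e^{-K}=e^{o(n)}$. Given $\varepsilon>0$, take $m$ large. The projector $P_R$ onto $K\le\langle K\rangle+\varepsilon n/2$ then satisfies

$$\mathrm{rank}\,P_R\le e^{s|R|+\varepsilon n},\qquad\langle1-P_R\rangle=O(1/n). \tag{25}$$

Eqs. (10) and (12) give $\tau\le C\sqrt n\,\rho$, so also $\tau(1-P_R)\to0$. Since $N=e^{sn+o(n)}$, eq. (4) with $P=P_A$ and eq. (13) prove eq. (24) and the first line of eq. (23).

For $\theta_*>1/2$, the vector $P_B\psi$ approaches $\psi$ in probability. Let $P'$ project onto the support of its reduced state on $A$. Then $\mu(P')\to1$ and $\mathrm{rank}\,P'\le\mathrm{rank}\,P_B$. For small $\varepsilon$, the rank of $P'\otimes P_B$ is at most $e^{(s-c)n}$. On the other hand, $-\ln\rho$ has variance $\beta^2\sigma^2=O(n)$, so $\rho$ puts weight $1-o(1)$ on eigenvalues below $e^{-(s-c/2)n}$. Hence $\langle P'\rangle\le\langle P'\otimes P_B\rangle+\langle1-P_B\rangle\to0$, which proves the second line of eq. (23).

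## VI. Concluding remarks

The canonical statistics of the RPSE does not depend on a division into weakly interacting components. A translation-invariant lattice of finite range acts as a heat bath for every finite probe precisely when its dynamics is aperiodic, and this remains true at critical points and at phase coexistence.

For a finite correlation length, the limiting deviation from the canonical state depends only on the observed fraction of the system. Compared with eq. (1), eq. (13) removes the logarithms, identifies the leading term and covers finite fractions. Eq. (14) improves the rate from $\sqrt\theta$ to $\theta$, and Appendix C shows that this further gain is impossible for general sharp cut-offs.

The results have limits. We use translation invariance and shells whose width does not shrink, whereas Ref. [9] allows inhomogeneous systems and much narrower shells. Our constants are not explicit, because compactness enters in eqs. (6) and (A3). The case $\theta_*=1/2$ of eq. (23) is not treated.

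## Appendix A: Asymptotic estimates of the characteristic function

We write $\simeq$ for equality up to $O(n^{-\infty})$, and put $r=\lceil\ln^2n\rceil$ and $\hat H_S=\sum_{x\in S}(h_x-\langle h_x\rangle)$.

We start with a moment bound. Let $X$ be Hermitian, centred and supported in a cube of side $\ell$, with $\|X\|\le1$ and translates $X_x$. For every set $S$,

$$\sum_{x_1,\dots,x_4\in S}|\langle X_{x_1}X_{x_2}X_{x_3}X_{x_4}\rangle|\le C|S|^2\ell^{2d}. \tag{A1}$$

Indeed, let $a$ be the largest distance of one of the four points from the other three. At most $C|S|^2(a_0+1)^{2d}$ quadruples have $a\le a_0$. We bound the terms with $a\le2\ell$ by one. For $a>2\ell$, eq. (9) bounds each term by $C\ell^{2dz}e^{-a/2\xi}$, and summation gives eq. (A1). In particular,

$$\|\hat H_S\|_\rho^2\le C|S|,\qquad\|\hat H_S\hat H_{S'}\|_\rho\le C|S'|\quad(S\subseteq S'). \tag{A2}$$

We now prove eq. (15). The method is to find an operator that has a nonzero mean in $\rho$ but is annihilated by the functional $\langle e^{it\hat H}\,\cdot\,\rangle$.

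Let $Y^0$ belong to a fixed basis of the operators at one site, and define

$$Y=\int e^{-a^2}\alpha_a(Y^0)\,da,\qquad \tilde Y=e^{(\beta-it)H}Ye^{-(\beta-it)H}=\int e^{-(a+t+i\beta)^2}\alpha_a(Y^0)\,da,$$

$$B^\dagger=\frac{Y-\alpha_{-t}(Y)}{t},\qquad D=BY-\tilde YB .$$

At $t=0$, $B$ is defined by continuity. By (a), these operators are bounded and have exponentially decaying tails, uniformly in $L$ and $|t|\le T$. Cyclicity of the trace gives $\langle\tilde YB\rangle=\langle B\,\alpha_{-t}(Y)\rangle$. For large $L$ and a suitable $Y^0$, depending on $t$ and $L$, we then have

$$\langle D\rangle=t\,\langle BB^\dagger\rangle,\qquad\langle BB^\dagger\rangle\ge c. \tag{A3}$$

To justify the lower bound, suppose that it fails. Along a subsequence, $t\to t_*$, the state $\rho$ tends to a KMS state, and $\langle BB^\dagger\rangle\to0$ for every $Y^0$. Faithfulness forces $B=0$ on the infinite lattice. Gaussian time averaging is injective, since the Fourier transform of a Gaussian has no zeros. If $t_*\neq0$, it follows that $\alpha_{t_*}$ fixes every single-site operator, contradicting $|t_*|<t_0$. If $t_*=0$, every single-site operator commutes with $H$, and the dynamics is trivial. This proves eq. (A3).

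Cyclicity also gives, for any operator $W$ and any translate $D_x$,

$$\langle e^{it\hat H}WD_x\rangle=\langle e^{it\hat H}[\tilde Y_x,W]B_x\rangle. \tag{A4}$$

The right side is exponentially small when $x$ is far from the support of $W$.

For $nt^2\le1$, eq. (15) is the Cauchy–Schwarz inequality. Otherwise choose six cubes $Q_j$ inside the cube missed by $X$. Their sides, their mutual distances and their distances from the support of $X$ are all taken proportional to $L$. Put

$$R_j=1-\frac1{\langle D\rangle|Q_j|}\sum_{x\in Q_j}D_x .$$

The covariances of the $D_x$ are summable by eq. (9). Hence $\|R_j\|_\rho^2\le C/(nt^2)$, while $\|R_j\|\le C\sqrt n$. Up to exponentially small errors, the $R_j$ are supported in slightly larger cubes that remain separated.

Normalize $\|X\|=1$. Eq. (A4) allows the factors $R_j$ to be inserted one at a time, and eq. (9) factorizes the resulting norm:

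$$|F_X(t)|\simeq|\langle e^{it\hat H}XR_1\cdots R_6\rangle|\le\|XR_1\cdots R_6\|_\rho\simeq\|X\|_\rho\prod_{j=1}^6\|R_j\|_\rho .$$

This proves eq. (15). Comparing it with $|\varphi(t)|\ge1-\sigma^2t^2/2$ at $t=C'/\sqrt n$, with $C'$ large, gives $\sigma^2\ge cn$. The upper bound on $\sigma^2$ is contained in eq. (A2).

It remains to prove the Gaussian limits. If $S'\subseteq S$ and $m=|S\setminus S'|$, then $\|[\hat H_{S\setminus S'},\hat H_S]\|\le Cm$. Duhamel's formula and eq. (A2) therefore give

$$\|e^{it\hat H_S}-e^{it\hat H_{S'}}\|_\rho\le C(|t|\sqrt m+t^2m). \tag{A5}$$

At $t=v/\sigma$, any $o(n)$ terms can thus be deleted.

Let $S$ be $\Lambda$, a cube or the complement of a cube. Following Bernstein's block method, retain only blocks of side $\lfloor L^{1/4}\rfloor$ separated by corridors of width $r$. Their characteristic functions factorize by eq. (9). Each block energy has norm $O(n^{1/4})=o(\sigma)$ and variance $\sigma^2/n+o(1)$ per site. Expanding each factor to second order gives

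$$\langle e^{iv\hat H_S/\sigma}\rangle=e^{-v^2|S|/2n}+o(1). \tag{A6}$$

This yields the limits of $\varphi$ and $\zeta$. For eq. (17), keep only the terms supported in $A$ and those at sites farther than $r$ from $A$. Factorize by eq. (9), and apply eq. (A6) to the outer factor.

## Appendix B: Short-time expansion

We prove eq. (16) by removing the terms of $H$ near the observable. This device is due to Tikhomirov [22] and was adapted to quantum systems in Ref. [10]. Here it is combined with eq. (15).

Let $X$ be centred and supported in a cube, and let $S$ consist of the sites within distance $r$ of that cube. Put $W_t=e^{it(\hat H-\hat H_S)}e^{-it\hat H}$. Since $W_t'=-iW_t\,\alpha_t(\hat H_S)$, the operator $W_t$ is supported within distance $O(r)$ of the cube, up to $O(n^{-\infty})$. By eq. (9), $F_{XW_t}(t)=\langle Xe^{it(\hat H-\hat H_S)}\rangle\simeq0$. Therefore

$$F_X(t)\simeq F_{X(1-W_t)}(t),\qquad 1-W_t=i\int_0^te^{ia(\hat H-\hat H_S)}\hat H_Se^{-ia\hat H}\,da. \tag{B1}$$

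Suppose first that the side $\ell$ of $A$ is at least $r$, so that $|S|\le C|A|$. The norm $\|\cdot\|_\rho$ is unchanged by unitary factors on the left and by $e^{-ia\hat H}$ on the right. Hence eq. (A2) gives

$$\|1-W_t-it\hat H_S\|_\rho\le\tfrac12t^2\,\big\|[H,\hat H_S]-\hat H_S^2\big\|_\rho\le C|A|t^2 .$$

Put $c_X=\langle X\hat H_S\rangle\simeq\langle X\hat H\rangle$ and $X'=X\hat H_S-c_X$. Then $|c_X|\le C\sqrt{|A|}$, and eqs. (B1) and (15) give

$$F_X(t)\simeq itc_X\varphi(t)+itF_{X'}(t)+O\big(|A|t^2(1+nt^2)^{-3}\big).$$

Apply eq. (B1) again, to $X'$, with the corresponding larger set $S'$ and unitary $\tilde W_t$. The operator $X'$ commutes with $\hat H-\hat H_{S'}$, so

$$\|X'(1-\tilde W_t)\|_\rho\le|t|\,\|X'\hat H_{S'}\|_\rho\le C|A||t| .$$

Eq. (15) now bounds $F_{X'}$ and proves eq. (16) for $\ell\ge r$.

For $\ell<r$, one further order is needed to avoid logarithms. Call an operator *small* if its norm and the side of a supporting cube are bounded by powers of $\ln n$. For each small $X$ and each $j\ge0$, there is a polynomial $p_j$ of degree less than $j$ such that

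$$F_X(t)\simeq p_j(t)\varphi(t)+O\big((\ln n)^C|t|^j(1+nt^2)^{-3}\big). \tag{B2}$$

For $j=0$ this is eq. (15). For $j>0$, subtract $\langle X\rangle$, apply eq. (B1), and expand $1-W_t$ through order $j-1$. Each derivative of $W_t$ has the form $e^{it(\hat H-\hat H_S)}Ye^{-it\hat H}$ with $Y$ small. The term of order $t^k$ is therefore covered by the case $j-k$, and the remainder by eq. (15). This proves eq. (B2) by induction.

Take $j=3$ and $X$ as in eq. (16). Compare eq. (B2) with the Taylor series of $F_X$ at $t=0$ and $t=\pm n^{-k}$, with $k$ arbitrarily large. Since $\|\hat H\|\le Cn$, this identifies

$$p_3(t)\simeq it\langle X\hat H\rangle-\tfrac12t^2\langle X\hat H^2\rangle .$$

Both coefficients are $O(|A|)$. The terms of $\hat H$ within distance $C\ell$ of $A$ contribute this much by eq. (A2). In any other product, let $a>C\ell$ be the largest distance of a term from $A$. One centred factor is then separated from the others by at least $a/3$, so these products sum to $O(1)$ by eq. (9). Finally, $(\ln n)^C|t|/(1+nt^2)$ is bounded, and eq. (16) follows.

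As a by-product, eq. (16) for $X=h_0-\langle h_0\rangle$ shows that $\phi(v)=\varphi(v/\sigma)$ satisfies

$$\phi'(v)+v\phi(v)\simeq O\big(n^{-1/2}v^2(1+v^2)^{-2}\big),\qquad|v|\le T\sigma .$$

Integrating this equation gives $\int_0^{T\sigma}|\phi(v)-e^{-v^2/2}|\,dv/v=O(n^{-1/2})$. By Esseen's inequality [23], the distribution function of $\hat H/\sigma$ is within $C/\sqrt n$ of the Gaussian one. For the energy of a translation-invariant canonical state, this removes the factor $(\ln n)^{2d}$ from the bound of Ref. [10].

## Appendix C: Arbitrarily slow convergence

Let each site carry two bits $a,a'\in\{0,1\}$, with $h=a+\lambda a'$ and $\lambda>0$. In the product state $\rho$, their totals $K$ and $K'$ are independent binomial variables with means $np$ and $np'$. With $\zeta'=(K'-np')/\sqrt n$, we have $\sqrt n\,[\tau(a')-p']=\tau(\zeta')$.

First take $\lambda=j/m+n^{-1/2}$, with $j,m$ coprime. Then

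$$H-E=K+jK'/m+\zeta'+y,\qquad y=\sqrt n\,p'-E .$$

We can prescribe $y$ modulo 1 while keeping $|E-\langle H\rangle|\le1$. Sum over $K$ in eq. (10) using the de Moivre–Laplace local limit theorem. The same theorem shows that $K'$ modulo $m$ becomes uniform and independent of the asymptotically Gaussian variable $\zeta'$. Consequently

$$\tau(\zeta')\to\frac{\int v\,\gamma(v)\,G(v+y)\,dv}{\int\gamma(v)\,G(v+y)\,dv},\qquad G(v)=\sum_{k\in\mathbb Z}g(v+k/m), \tag{C1}$$

where $\gamma$ is a nondegenerate centred Gaussian density. The numerator is proportional to $(\gamma*G)'(y)$. Since $G$ is periodic and not constant, the numerator is nonzero for some $y$, which we fix.

Given $\epsilon_n\to0$, let $\mathcal O_k$ be the set of $\lambda>0$ for which $\sqrt n\,|\tau(a')-p'|>\epsilon_n$ for some $n=L^d\ge k$ and some $E$ with $|E-\langle H\rangle|<2$. This set is open, because $E$ can be moved off the spectrum without changing $\tau$. By eq. (C1), its closure contains every positive rational. Baire's theorem gives an irrational $\lambda$ belonging to every $\mathcal O_k$, which proves statement iv) of Section IV.

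## Notes and References

[1] S. Goldstein, J. L. Lebowitz, R. Tumulka and N. Zanghì, Phys. Rev. Lett. **96**, 050403 (2006).

[2] A. Riera, C. Gogolin and J. Eisert, Phys. Rev. Lett. **108**, 080402 (2012); M. Horodecki and J. Oppenheim, Nat. Commun. **4**, 2059 (2013).

[3] B. Fresch and G. J. Moro, *Beyond quantum microcanonical statistics*, J. Chem. Phys. **134**, 054510 (2011). Equation numbers refer to the 2010 preprint.

[4] S. Popescu, A. J. Short and A. Winter, Nat. Phys. **2**, 754 (2006); arXiv:quant-ph/0511225.

[5] M. P. Müller, E. Adlam, L. Masanes and N. Wiebe, Commun. Math. Phys. **340**, 499 (2015).

[6] F. G. S. L. Brandão and M. Cramer, arXiv:1502.03263.

[7] H. Tasaki, J. Stat. Phys. **172**, 905 (2018).

[8] G. De Palma and C. Rouzé, arXiv:2106.15819; G. De Palma and D. Pastorello, arXiv:2403.18617.

[9] T. Kuwahara and K. Saito, Phys. Rev. Lett. **124**, 200604 (2020), Theorem 2. For few-body observables at high temperature they obtain $\sqrt{(\ln n)/n}$ in Ann. Phys. **421**, 168278 (2020).

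[10] M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra and M. Scandi, arXiv:2605.03829.

[11] P. Diaconis and D. A. Freedman, J. Theor. Probab. **1**, 381 (1988).

[12] R. R. Bahadur and R. Ranga Rao, Ann. Math. Stat. **31**, 1015 (1960); C. Stone, Ann. Math. Stat. **36**, 546 (1965).

[13] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977); M. Aizenman, S. Goldstein and J. L. Lebowitz, Commun. Math. Phys. **62**, 279 (1978).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

[15] R. B. Griffiths, J. Math. Phys. **6**, 1447 (1965); B. Simon, *The Statistical Mechanics of Lattice Gases*, Vol. I (Princeton, 1993).

[16] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2, 2nd ed. (Springer), Sections 3.2, 5.3 and 6.2.

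[17] J. De Cannière, Commun. Math. Phys. **84**, 187 (1982).

[18] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera and J. Eisert, Phys. Rev. X **4**, 031019 (2014).

[19] T. Bergamaschi and C.-F. Chen, arXiv:2510.08533.

[20] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993); J. R. Garrison and T. Grover, Phys. Rev. X **8**, 021026 (2018); A. Dymarsky, N. Lashkari and H. Liu, Phys. Rev. E **97**, 012140 (2018).

[21] M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).

[22] A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1981).

[23] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Section XVI.3.
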